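\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Supp}{\operatorname{Supp}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\V}{\operatorname{V}\nolimits}
\newcommand{\Char}{\operatorname{char}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A short proof of the Avrunin-Scott theorem]{A short proof of the Avrunin-Scott theorem for quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Bergh and Erdmann: over a quantum complete intersection, the coordinatewise power map carries the rank variety of a module onto its support variety. Dade's lemma is obtained as a consequence.
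\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A module over the group algebra of an elementary abelian group has a support variety, defined by cohomology, and a rank variety, which Carlson defined in \cite{Carlson} by linear algebra. The theorem of Avrunin and Scott \cite{AvruninScott} identifies the two. Analogues were obtained by Erdmann and Holloway \cite{ErdmannHolloway} for certain truncated polynomial algebras, and by Pevtsova and Witherspoon \cite{PevtsovaWitherspoon} for quantum elementary abelian groups. For the quantum complete intersections whose rank varieties were introduced in \cite{Benson}, Bergh and Erdmann proved in \cite[Theorem 3.6]{BerghErdmann} that a power map sends the rank variety of every module onto its support variety. They first compute the support varieties of a family of periodic modules, and then cut a general variety down by hyperplanes. This requires finite generation of cohomology \cite{BerghOppermann}, the theory of support varieties in \cite{Erdmann}, and, to start the induction, the version of Dade's lemma proved in \cite{Benson}.

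In commutative algebra there is another approach, which goes back to Avramov: a point lies in the support variety precisely when the module has infinite projective dimension over the corresponding hypersurface. See \cite[Corollary 3.11]{Avramov}, \cite[Theorem 2.5]{AvramovBuchweitz} and \cite{BerghJorgensen}, and see \cite{AvramovIyengar} for applications to Carlson's rank varieties. Negron and Pevtsova \cite{NegronPevtsova} extended this description to noncommutative algebras by means of differential graded Koszul duality.

In this paper we prove the theorem of Bergh and Erdmann by showing that each of its two sides is the set of hypersurfaces over which $\Ext^*(k,M)$ is unbounded. For support varieties this is essentially a case of the result of Negron and Pevtsova, and we prove it directly from one explicit resolution. The step which appears to be new is the one for rank varieties. The equation of the hypersurface is a power of several different linear forms, and the sum of the corresponding cyclic modules can be reduced to a sum of copies of $k$, one variable at a time. The proof uses the $q$-binomial theorem, the K\"unneth formula, Nakayama's lemma and long exact sequences. It needs no theory of support varieties beyond their definition, and it yields both finite generation and Dade's lemma.

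\section{Varieties}\label{sec2}

We work over an algebraically closed field $k$, and fix integers $a \ge 2$ and $c \ge 1$. Let $q$ be a generator of the group of $a$th roots of unity in $k$. This covers the setting of \cite{BerghErdmann}, where $q$ has order $a$ in characteristic zero and order $a/\gcd(a,p)$ in characteristic $p$. Consider the skew polynomial ring
$$Q = k \langle x_1, \dots, x_c \rangle / ( x_ix_j-qx_jx_i \mid i<j ).$$
It is a domain, with the monomials $x_1^{n_1} \cdots x_c^{n_c}$ as a basis, and the elements $t_i = x_i^a$ are central. The \emph{quantum complete intersection} we study is the local selfinjective algebra
$$A = Q/(t_1, \dots, t_c).$$
By an $A$-module we mean a finitely generated left module.

For $\lambda \in k^c$, put $u_{\lambda} = \sum \lambda_i x_i$; we use the same symbol for the image of this element in any quotient of $Q$. In $Q$ there is the well-known identity (cf.\ \cite[Lemma 2.3]{Benson})
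\begin{equation}\label{power}
u_{\lambda}^a = \lambda_1^a t_1 + \cdots + \lambda_c^a t_c.
\end{equation}
Indeed, the choice of $q$ gives $\prod_{i=0}^{a-1}(T-q^i) = T^a-1$, so the Gaussian binomial coefficients $\binom{a}{i}_q$ vanish for $0<i<a$. Hence $(v+w)^a = v^a+w^a$ whenever $vw=qwv$, and (\ref{power}) follows by induction on $c$. If $\lambda \neq 0$, the subalgebra $k[u_{\lambda}]$ of $A$ is isomorphic to $k[T]/(T^a)$. The \emph{rank variety} of an $A$-module $M$ is the closed cone
$$\V^r_A(M) = \{ 0 \} \cup \{ 0 \neq \lambda \in k^c \mid M \text{ is not projective over } k[u_{\lambda}] \}.$$

Next we recall the support variety used in \cite{BerghErdmann}. Let $\varepsilon_1, \dots, \varepsilon_c$ be the standard basis of $A^c$. The second syzygy $\Omega_A^2(k)$ is the kernel of the map $A^c \to A$ with $\varepsilon_i \mapsto x_i$, and is generated by the elements
\begin{equation}\label{generators}
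x_j^{a-1} \varepsilon_j \quad (1 \le j \le c), \qquad x_j \varepsilon_l - qx_l \varepsilon_j \quad (j<l).
\end{equation}
Let $z_i \in \Ext_A^2(k,k)$ be the class of the map $\Omega_A^2(k) \to k$ which takes the value $1$ on $x_i^{a-1}\varepsilon_i$ and the value $0$ on the other generators. These classes generate a polynomial ring $S = k[z_1, \dots, z_c]$, which we regard as the coordinate ring of $k^c$. For an $S$-module $E$, we write $\Supp E$ for the zero set in $k^c$ of its annihilator.

Following \cite{BerghErdmann}, fix a polynomial subalgebra $H = k[\eta_1, \dots, \eta_c]$ of the Hochschild cohomology ring of $A$, with $\eta_i \in \HH^2(A)$ and $\eta_i \otimes_A k = z_i$; such a subalgebra exists by \cite{Oppermann}. The \emph{support variety} $\V_H(M)$, in the sense of \cite{Snashall}, is the zero set of the annihilator of $\Ext_A^*(k,M)$ in $H$. Since $\eta_i$ acts by Yoneda multiplication with $z_i$, this means that
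$$\V_H(M) = \Supp \Ext_A^*(k,M),$$
and Hochschild cohomology plays no further part in the proof. This set is a cone containing the origin (for $M=0$ we include the origin by convention).

\section{The Avrunin-Scott theorem}\label{sec3}

Fix an $A$-module $M$, and let $F \colon k^c \to k^c$ be the power map
$$F(\lambda_1, \dots, \lambda_c) = (\lambda_1^a, \dots, \lambda_c^a).$$
To a nonzero point $\alpha \in k^c$ we attach the line $\ell_{\alpha}$ it spans, and the hypersurface
$$R_{\alpha} = Q/(\alpha_1 t_1 + \cdots + \alpha_c t_c).$$
As $A$ is a quotient of $R_{\alpha}$, both $k$ and $M$ are $R_{\alpha}$-modules. Our first result describes the image of the rank variety in terms of these rings. It adapts the familiar reduction modulo a regular element (see \cite[Theorem 2.2(8)]{BerghJorgensen}, and the $q$-regular sequences of \cite[Section 12]{NegronPevtsova}). The commutation rule it uses also occurs in the proof of Dade's lemma in \cite{PevtsovaWitherspoon}.

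\begin{proposition}\label{rank}
For every nonzero point $\alpha \in k^c$,
$$\alpha \notin F \left( \V_A^r(M) \right) \Longleftrightarrow \Ext_{R_{\alpha}}^n(k,M)=0 \text{ for } n \gg 0.$$
\end{proposition}

\begin{proof}
Write $R=R_{\alpha}$, and call an $R$-module $X$ \emph{negligible} if $\Ext_R^n(X,M)=0$ for $n \gg 0$. The fibre $\Phi = F^{-1}(\alpha)$ is finite and nonempty, and $R = Q/(u_{\lambda}^a)$ for every $\lambda \in \Phi$, by (\ref{power}). Choose $m$ with $\alpha_m \neq 0$. For $J \subseteq \{1, \dots, c\} \setminus \{m\}$, put
$$B_J = Q/(x_i \mid i \in J), \qquad W_J = \bigoplus_{\lambda \in \Phi} B_J/B_Ju_{\lambda}.$$
Then $W_J$ is an $R$-module. The ring $B_J$ is a skew polynomial ring, hence a domain, and each $u_{\lambda}$ is nonzero in it because $\lambda_m \neq 0$.

We first look at the two extreme choices of $J$. For the largest one we have $B_J = k[x_m]$, so $W_J$ is a nonzero finite direct sum of copies of $k$. For the smallest one, $W_{\emptyset}$ is the sum of the modules $R/Ru_{\lambda}$. Since $Q$ is a domain, such a module has the free resolution
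$$\cdots \to R \xrightarrow{\cdot u_{\lambda}} R \xrightarrow{\cdot u_{\lambda}^{a-1}} R \xrightarrow{\cdot u_{\lambda}} R,$$
and therefore $\Ext_R^*(R/Ru_{\lambda},M)$ is the cohomology of
$$M \xrightarrow{u_{\lambda}} M \xrightarrow{u_{\lambda}^{a-1}} M \xrightarrow{u_{\lambda}} M \to \cdots.$$
In each positive degree, its dimension is the number of Jordan blocks of $u_{\lambda}$ on $M$ of size less than $a$. Thus $W_{\emptyset}$ is negligible if and only if $M$ is projective over $k[u_{\lambda}]$ for all $\lambda \in \Phi$, that is, if and only if $\alpha \notin F(\V_A^r(M))$.

It now suffices to show, for $j \notin J \cup \{m\}$, that $W_J$ is negligible if and only if $W_{J \cup \{j\}}$ is. Write $B=B_J$. We have $x_ju_{\lambda} = u_{\lambda'}x_j$, where
$$\lambda' = (q^{-1}\lambda_1, \dots, q^{-1}\lambda_{j-1}, \lambda_j, q\lambda_{j+1}, \dots, q\lambda_c),$$
so right multiplication by $x_j$ induces a homomorphism $B/Bu_{\lambda'} \to B/Bu_{\lambda}$. This map is injective. Namely, if $bx_j = b_1u_{\lambda}$, then passing to the domain $B/Bx_j = B_{J \cup \{j\}}$ shows that $b_1 = b_2x_j$ for some $b_2 \in B$. Then $bx_j = b_2u_{\lambda'}x_j$, and so $b = b_2u_{\lambda'}$. As $\lambda \mapsto \lambda'$ is a permutation of $\Phi$, adding these maps gives an exact sequence
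$$0 \to W_J \xrightarrow{\theta} W_J \to W_{J \cup \{j\}} \to 0.$$
If $W_J$ is negligible, then so is $W_{J \cup \{j\}}$. Conversely, if $W_{J \cup \{j\}}$ is negligible, then $\theta$ acts injectively on $\Ext_R^n(W_J,M)$ for $n \gg 0$. Since $q^a=1$, the map $\theta^a$ is multiplication by the central element $t_j$. This element annihilates $M$, and hence also $\Ext_R^n(W_J,M)$. Therefore $W_J$ is negligible.
\end{proof}

To describe the support variety in the same way, we resolve $k$ over $A$ and over $R_{\alpha}$ by a single formula. The resolution is a skew version of that of Tate \cite{Tate}; see \cite{FerraroMoore} for the general theory. We borrow the usual device for monomial ideals, of labelling each generator by a monomial. This removes all powers of $q$ from the differential.

Let $\Lambda$ be the exterior algebra over $k$ on generators $e_1, \dots, e_c$ of degree one, and let $\partial$ be its graded derivation with $\partial(e_i)=1$ for all $i$. Viewing $e_i$ as a left multiplication operator, we have $\partial^2=0$ and $\partial e_i + e_i \partial = 1$. For $I \subseteq \{1, \dots, c\}$, let $x_I$ and $e_I$ be the products, in increasing order, of the $x_i$ and of the $e_i$ with $i \in I$. Consider the finitely generated free $Q$-module
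$$K = \bigoplus_I Qx_I \otimes e_I \subseteq Q \otimes_k \Lambda.$$
The ideal $Qx_I$ is spanned by the monomials which involve every $x_i$ with $i \in I$. Consequently $K$ is stable under the $Q$-linear operators $\partial$ and $\sigma_i = t_ie_i$, though not under $e_i$.

Given a subspace $L \subseteq k^c$, let $Q_L$ be the quotient of $Q$ by the elements $\sum \alpha_it_i$ with $\alpha \in L$. Thus $Q_{k^c} = A$ and $Q_{\ell_{\alpha}} = R_{\alpha}$. Let $S_L$ be the coordinate ring of $L$, a quotient of $S$, and let $D(S_L)$ be its graded dual. The latter is an $S$-module in homological degrees $0,2,4, \dots$, and each $z_i$ lowers the degree by two.

\begin{lemma}\label{resolution}
For every subspace $L \subseteq k^c$, the formulas
$$P_L = (Q_L \otimes_Q K) \otimes_k D(S_L), \qquad d = \partial \otimes 1 + \sum_{i=1}^c \sigma_i \otimes z_i$$
define a free resolution of $k$ over $Q_L$.
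\end{lemma}

\begin{proof}
Choose a basis $\beta_1, \dots, \beta_c$ of $k^c$ whose first $r$ members span $L$. Let $z_1', \dots, z_c' \in S$ be the dual basis, and put $t_j' = \sum_i \beta_{ji}t_i$. Then $Q_L = Q/(t_1', \dots, t_r')$ and $S_L = S/(z_{r+1}', \dots, z_c')$, so that
$$d^2 = \sum t_i \otimes z_i = \sum t_j' \otimes z_j' = 0.$$

For $\rho \in (\mathbb{Z}/a)^c$, let $K_{\rho}$ be the span of those elements $x_1^{n_1} \cdots x_c^{n_c} \otimes e_I$ of $K$ for which $(n_1, \dots, n_c) \equiv \rho$ modulo $a$. The decomposition $K = \bigoplus K_{\rho}$ is respected by $\partial$, by the $\sigma_i$, and by the central subring $Z = k[t_1, \dots, t_c]$. It therefore decomposes $P_L$ as a complex of vector spaces. If $\rho_j \neq 0$ for some $j$, then $e_j$ is a $Z$-linear operator on $K_{\rho}$, and the equality $de_j + e_jd = 1$ shows that the corresponding summand is exact.

There remains $K_0$, which is the exterior algebra over $Z$ on the elements $t_i \otimes e_i$, and hence also on the elements $w_j = \sum_i \beta_{ji} t_i \otimes e_i$. Here $\partial(w_j) = t_j'$ and $\sum \sigma_i \otimes z_i = \sum w_j \otimes z_j'$. The corresponding summand of $P_L$ is thus the tensor product over $k$ of the $c$ complexes
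\begin{align*}
\cdots \xrightarrow{1} k \xrightarrow{0} k \xrightarrow{1} k \xrightarrow{0} k \to 0 & \qquad (1 \le j \le r), \\
0 \to k[t_j'] \xrightarrow{t_j'} k[t_j'] \to 0 & \qquad (r < j \le c).
\end{align*}
The homology of each of these is $k$, in degree zero, and by the K\"unneth formula the same holds for $P_L$. Finally, the image of $d$ in degree zero is the ideal $(x_1, \dots, x_c)$ of $Q_L$, so this homology is the trivial module.
\end{proof}

The description of the support variety can now be read off by restricting to a line, as in the commutative case.

\begin{proposition}\label{support}
The $S$-module $\Ext_A^*(k,M)$ is finitely generated, and for every nonzero point $\alpha \in k^c$,
$$\alpha \notin \V_H(M) \Longleftrightarrow \Ext_{R_{\alpha}}^n(k,M)=0 \text{ for } n \gg 0.$$
\end{proposition}

\begin{proof}
We may assume that $M \neq 0$. Let $P = P_{k^c}$. The cohomology of the complex
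$$C = \Hom_A(P,M) = \Hom_Q(K,M) \otimes_k S$$
is $\Ext_A^*(k,M)$. We check that the evident action of $S$ induces the Yoneda action. In degree one, $P$ has the basis $\varepsilon_j = x_j \otimes e_j$. In degree two, it has a basis consisting of the duals of $z_1, \dots, z_c$ and the elements $x_jx_l \otimes e_je_l$ with $j<l$, and $d$ maps these to the generators (\ref{generators}), in that order. Hence the operator $1 \otimes z_i$ is a chain map on $P$ lifting the cocycle which defines $z_i$, as required. Since $C$ is a finitely generated free $S$-module with an $S$-linear differential, its cohomology is finitely generated.

Let $h_1, \dots, h_{c-1} \in S$ be independent linear forms defining $\ell_{\alpha}$, put $C_i = C/(h_1, \dots, h_i)C$, and let $E_i$ be the cohomology of $C_i$. Each $E_i$ is a finitely generated graded $S$-module. Moreover,
$$C_{c-1} = \Hom_Q(K,M) \otimes_k S_{\ell_{\alpha}} = \Hom_{R_{\alpha}}(P_{\ell_{\alpha}},M)$$
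as complexes, so $E_{c-1} = \Ext_{R_{\alpha}}^*(k,M)$ by Lemma \ref{resolution}. Multiplication by $h_i$ is injective on $C_{i-1}$, with cokernel $C_i$, and this gives an exact sequence
$$0 \to E_{i-1}/h_iE_{i-1} \to E_i \to \{ v \in E_{i-1} \mid h_iv=0 \} \to 0.$$
By Nakayama's lemma, the support of the left-hand term is the intersection of $\Supp E_{i-1}$ with the hyperplane $h_i=0$. This intersection contains the support of the right-hand term, and therefore equals $\Supp E_i$. By induction,
$$\Supp \Ext_{R_{\alpha}}^*(k,M) = \V_H(M) \cap \ell_{\alpha}.$$
A finitely generated graded $S$-module vanishes in high degrees if and only if its support is contained in $\{0\}$. As $\V_H(M)$ is a cone, the result follows.
\end{proof}

Together, the two propositions give the theorem of Bergh and Erdmann.

\begin{theorem}[{\cite[Theorem 3.6]{BerghErdmann}}]\label{mainthm}
Every $A$-module $M$ satisfies $F \left( \V_A^r(M) \right) = \V_H(M)$.
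\end{theorem}

\begin{proof}
Both sets contain the origin, and by Propositions \ref{rank} and \ref{support} they contain the same nonzero points.
\end{proof}

In particular, $\V_A^r(M)$ is trivial if and only if $\Ext_A^n(k,M)=0$ for $n \gg 0$, that is, if and only if $M$ has finite injective dimension. Since $A$ is selfinjective, we recover Dade's lemma in the form proved in \cite{Benson}.

\begin{corollary}\label{dade}
An $A$-module $M$ is projective if and only if $\V_A^r(M) = \{0\}$.
\end{corollary}

The map $F$ is a finite surjective morphism, so it is closed and preserves the dimension of closed sets. Its fibres are the orbits of the group $G = \langle q \rangle^c$, acting coordinatewise. This gives the following.

\begin{corollary}\label{orbits}
For every $A$-module $M$, the varieties $\V_A^r(M)$ and $\V_H(M)$ have the same dimension, and $F$ induces a homeomorphism from the image of $\V_A^r(M)$ in $k^c/G$ onto $\V_H(M)$.
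\end{corollary}

The applications to complexity and periodicity in \cite[Corollaries 3.8 and 3.9]{BerghErdmann} depend on the theorem only through this equality of dimensions. In \cite[Corollary 3.7]{BerghErdmann}, the theorem is also rephrased as saying that the rank and support varieties are isomorphic. That wording should be understood as in Corollary \ref{orbits}, since the following example shows that one cannot omit the passage to orbits. The example also explains why the whole fibre of $F$ is needed in the proof of Proposition \ref{rank}.

\begin{example}
Let $a=3$, $c=2$ and $\Char k \neq 3$. Let $M$ have basis $v_0,v_1,v_2$, with $x_1v_i = q^iv_{i+1}$ and $x_2v_i = v_{i+1}$, where $v_3=0$. Then
$$u_{\lambda}^2v_0 = (\lambda_1+\lambda_2)(q\lambda_1+\lambda_2)v_2,$$
so $\V_A^r(M)$ is the union of the two lines spanned by $(1,-1)$ and $(1,-q)$. It does not contain $(1,-q^2)$, although all three points have the same image under $F$. By Theorem \ref{mainthm}, the variety $\V_H(M)$ is the single line spanned by $(1,-1)$. Replacing $H$ by $\HH^{2*}(A)$ gives the same line, because for $a=3$ the algebra $\Ext_A^*(k,k)$ is the direct sum of $S$ and a nilpotent ideal, by \cite[Theorem 5.3]{BerghOppermann}.
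\end{example}

\begin{thebibliography}{EHSST}
\bibitem[Avr]{Avramov}L.L.\ Avramov, \emph{Modules of finite virtual projective dimension}, Invent.\ Math.\ 96 (1989), no.\ 1, 71-101.
\bibitem[AvB]{AvramovBuchweitz}L.L.\ Avramov, R.-O.\ Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent.\ Math.\ 142 (2000), no.\ 2, 285-318.
\bibitem[AvI]{AvramovIyengar}L.L.\ Avramov, S.B.\ Iyengar, \emph{Restricting homology to hypersurfaces}, arXiv:1803.06715.
\bibitem[AvS]{AvruninScott}G.S.\ Avrunin, L.L.\ Scott, \emph{Quillen stratification for modules}, Invent.\ Math.\ 66 (1982), 277-286.
\bibitem[BEH]{Benson}D.\ Benson, K.\ Erdmann, M.\ Holloway, \emph{Rank varieties for a class of finite-dimensional local algebras}, J.\ Pure Appl.\ Algebra 211 (2007), no.\ 2, 497-510.
\bibitem[BeE]{BerghErdmann}P.A.\ Bergh, K.\ Erdmann, \emph{The Avrunin-Scott theorem for quantum complete intersections}, arXiv:0810.3308 (October 2008).
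\bibitem[BeJ]{BerghJorgensen}P.A.\ Bergh, D.A.\ Jorgensen, \emph{Support varieties over complete intersections made easy}, arXiv:1509.07828.
\bibitem[BeO]{BerghOppermann}P.A.\ Bergh, S.\ Oppermann, \emph{Cohomology of twisted tensor products}, J.\ Algebra 320 (2008), no.\ 8, 3327-3338.
\bibitem[Car]{Carlson}J.F.\ Carlson, \emph{The varieties and the cohomology ring of a module}, J.\ Algebra 85 (1983), 104-143.
\bibitem[ErH]{ErdmannHolloway}K.\ Erdmann, M.\ Holloway, \emph{The Avrunin and Scott theorem and a truncated polynomial algebra}, J.\ Algebra 299 (2006), no.\ 1, 344-373.
\bibitem[EHSST]{Erdmann}K.\ Erdmann, M.\ Holloway, N.\ Snashall, {\O}.\ Solberg, R.\ Taillefer, \emph{Support varieties for selfinjective algebras}, K-theory 33 (2004), 67-87.
\bibitem[FeM]{FerraroMoore}L.\ Ferraro, W.F.\ Moore, \emph{Differential graded algebra over quotients of skew polynomial rings by normal elements}, Trans.\ Amer.\ Math.\ Soc.\ 373 (2020), 7755-7784.
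\bibitem[NeP]{NegronPevtsova}C.\ Negron, J.\ Pevtsova, \emph{Support for integrable Hopf algebras via noncommutative hypersurfaces}, arXiv:2005.02965.
\bibitem[Opp]{Oppermann}S.\ Oppermann, \emph{Hochschild cohomology and homology of quantum complete intersections}, Algebra Number Theory 4 (2010), no.\ 7, 821-838.
\bibitem[PeW]{PevtsovaWitherspoon}J.\ Pevtsova, S.\ Witherspoon, \emph{Varieties for modules of quantum elementary abelian groups}, arXiv:math/0603409.
\bibitem[SnS]{Snashall}N.\ Snashall, {\O}.\ Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc.\ London Math.\ Soc.\ 88 (2004), 705-732.
\bibitem[Tat]{Tate}J.\ Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J.\ Math.\ 1 (1957), 14-27.
\end{thebibliography}
\end{document}
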